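# On embedded rotating solitons of the mean curvature flow with non-trivial topology

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show that every generic finite union of rotating cylinders in $\mathbb R^3$ can be desingularised along Scherk towers. This yields complete, properly embedded surfaces of bounded curvature and infinite genus which rotate rigidly under the mean curvature flow.

**Key Words:** Mean curvature flow, rotating soliton, desingularisation, Scherk surface, yin-yang curve.

**AMS Subject Classification:** 53E10, 53C42

## 1 - Introduction.

### 1.1 - Main Result.

We identify $\mathbb R^3$ with $\mathbb C\times\mathbb R$, with coordinates $(x,z)$. A **rotator** of speed $\omega>0$ is a surface $\Sigma$ which satisfies
$$H=\omega\langle ix,N\rangle,\tag{1.1}$$
where $N$ is a unit normal, $HN$ is the mean curvature vector, and $ix$ is the Killing field of rotations about the $z$-axis. This says that $e^{i\omega t}\Sigma$ is a mean curvature flow. Dilating $\Sigma$ by $1/\epsilon$ multiplies its speed by $\epsilon^2$.

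The basic solitons of the mean curvature flow shrink, expand, translate or rotate. Complete embedded examples with handles are known among shrinkers [10], [15], expanders [7] and translators [2], [14], [16]. Rotators (see [8]) have been the exception. The complete embedded ones that we know of are horizontal planes, catenoids, cylinders over rotating curves, and the helicoidal surfaces of Halldorsson [6]. Each is invariant under a one-parameter group of isometries and has genus zero. Since $ix$ is not a gradient, rotators are not critical points of a weighted area, and the variational methods used for the other three classes do not apply.

We answer the question of whether a complete embedded rotator can have handles. The construction has two ingredients. The first is the family of **rotating curves**, which are the complete plane curves $\Gamma$ such that $\Gamma\times\mathbb R$ is a rotator. These are embedded spirals with two arms (see [5]), and the ones through the origin are the yin-yang curves of [1]. Each has a **phase**, defined in Section 2.1, and we call two of them **parallel** when their phases agree modulo $\pi$. Two which are not parallel cross exactly once. The second ingredient is the family of **Scherk towers**, the singly periodic minimal surfaces with four wings recalled in Section 4.1.

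**Theorem A**

*Let $\Gamma_1,\dots,\Gamma_m$, $m\geq2$, be rotating curves of speed $1$, no two parallel and no three through a common point. For all sufficiently small $\epsilon>0$, there exists a complete, connected, properly embedded rotator $\Sigma_\epsilon$ of speed $1$ with bounded second fundamental form, infinite genus and one end. Furthermore,*

*(1) $\Sigma_\epsilon$ is invariant under reflection in each plane $z\in\pi\epsilon\mathbb Z$. Its quotient by vertical translation through $2\pi\epsilon$ has genus $(m-1)(m-2)/2$ and $2m$ ends, each exponentially asymptotic to the cylinder over an arm of a rotating curve;*

*(2) as $\epsilon$ tends to zero, $\Sigma_\epsilon$ converges to $\bigcup_i\Gamma_i\times\mathbb R$, smoothly and with multiplicity one away from the vertical lines over the crossing points; and*

*(3) about each of these lines, after horizontal translation and dilation by $1/\epsilon$, it converges smoothly to a Scherk tower.*

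**Remark:** Theorem A is obtained in Section 7.2 from Theorems 7.1.1 and 7.2.1.

**Remark:** The hypotheses are generic. By a diagonal argument, every finite union of rotating cylinders of the same speed is therefore a local Hausdorff limit of connected, embedded rotators.

**Remark:** Our surfaces have finite topology in $\mathbb C\times S^1$, but not in $\mathbb R^3$. We do not know whether $\mathbb R^3$ contains a complete embedded rotator of finite positive genus.

### 1.2 - Techniques.

Desingularisation by Scherk towers is due to Traizet [17] and Kapouleas [9]. The closest earlier result is that of Nguyen [14], who desingularised unions of grim reaper cylinders to obtain translators, and who also used the freedom to move the arcs between the towers. We absorb the cokernel by geometric deformations of the ends, as in [11]. We invert the linearised operator by passing errors between the minimal pieces and the soliton ends, as is done for translators in [16].

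The new difficulty lies in the ends. A grim reaper cylinder is asymptotic to two planes. An arm of a rotating curve instead winds infinitely often about the axis, and the distance between its turns tends to zero. The linearised equation on it has a drift which is small near the towers and unbounded at infinity. As a result, one Jacobi field decays more slowly than any given exponential near the towers, and faster than every exponential far from them.

**A - Rotating curves.** Chapter 2 shows that rotating curves cross in the same way as straight lines. This allows the crossing points to be ordered.

**B - Green's operators.** In Chapter 3, we put the linearised operator of an arm in divergence form, and we invert it uniformly, with a small loss of exponential weight. In Chapter 4, we show that two adjacent wings of a Scherk tower suffice to absorb its cokernel.

**C - Surgery.** In Chapter 5, the towers are placed one at a time, each one moving only the arcs that leave it. No balancing condition is needed. Chapter 6 inverts the linearised operator of the resulting surface.

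**D - Existence and embeddedness.** In Chapter 7, the loss of weight is recovered from the quadratic terms, and a fixed-point argument concludes the proof.

### 1.3 - Notation.

We fix $\alpha\in(0,1)$ and $\delta:=1/8$, and we denote $S^1:=\mathbb R/2\pi\mathbb Z$. All functions on surfaces are even under $z\mapsto-z$. We write $A\lesssim B$ when $A\leq CB$ for a constant $C$ which depends only on $\Gamma_1,\dots,\Gamma_m$. The letter $P$ denotes a polynomial with the same dependence, which may change from line to line. We fix a smooth cut-off function $\chi(s)$, equal to $0$ for $s\leq1$ and to $1$ for $s\geq2$.

Each of our surfaces carries a function $\sigma\geq0$ which measures distance along its wings. We denote by $C^{l,\alpha}_\mu$ the space with norm
$$\|f\|_{l,\mu}:=\sup_p\,e^{\mu\sigma(p)}\|f\|_{C^{l,\alpha}(B_{1/2}(p))}.$$
Pointwise estimates are understood to hold also for the corresponding local Hölder norms. The standard results that we use are stated in Appendix A.

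## 2 - Rotating Curves.

### 2.1 - The Phase.

Let $\gamma$ be a plane curve parametrised by arc length. Denote $T:=\gamma'$ and $n:=iT$, and define $\kappa$ by $T'=\kappa n$. By (1.1), $\gamma$ is a rotating curve of speed $\omega$ exactly when
$$\kappa=\omega\langle\gamma,T\rangle.\tag{2.1}$$
This equation is unchanged when $\gamma$ is reversed, and it has a unique solution, defined over $\mathbb R$, for each initial point and direction. Define the **drift** by
$$b:=\omega\langle i\gamma,T\rangle=-\omega\langle\gamma,n\rangle.$$
Differentiation yields
$$\kappa'=\omega-b\kappa,\qquad b'=\kappa^2,\qquad\kappa^2+b^2=\omega^2|\gamma|^2.\tag{2.2}$$
By (2.1), $\arg T$ and $\omega|\gamma|^2/2$ have the same derivative. Hence
$$T=\exp\left(i\theta+\tfrac{i}{2}\omega|\gamma|^2\right)\tag{2.3}$$
for a constant $\theta\in\mathbb R/2\pi\mathbb Z$, which we call the **phase**. It is invariant under dilation, and it changes by $\pi$ when $\gamma$ is reversed.

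In the rest of this chapter, $\omega=1$. We define
$$\Psi(x):=\arg x-\tfrac12|x|^2+\tfrac\pi2\in\mathbb R/2\pi\mathbb Z.$$

**Lemma 2.1.1**

*For all $R>0$, there exists $C\geq 1$ with the following property. If $\gamma$ is a rotating curve of phase $\theta$ with $|\gamma(0)|\leq R$, then $|\kappa|\leq C$ over $[0,\infty)$, $b$ increases to $+\infty$ and, for $s\geq C$,*
$$\kappa(s)\geq\frac1{Cs},\qquad|\Psi(\gamma(s))-\theta|\leq\frac C{|\gamma(s)|}.\tag{2.4}$$

**Proof:** By (2.2), $b$ is non-decreasing. If it were bounded above, then both $\kappa$ and $\kappa'-1=-b\kappa$ would be square integrable over $[0,\infty)$, which is impossible. Thus $b\to+\infty$.

Once $b>0$, we have $\kappa'\geq1$ wherever $\kappa\leq0$. There therefore exists $s_0\geq1$ at which $b>1$ and $\kappa>0$, and these inequalities persist for larger $s$. Since the set of initial data is compact, $s_0$ and positive upper and lower bounds for $\kappa(s_0)$ may be chosen uniformly.

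Over $[0,s_0]$, $|\kappa|\leq R+s_0$. Over $[s_0,s]$, we have $1-b(s)\kappa\leq\kappa'\leq1-\kappa$, so that
$$\min\left(\kappa(s_0),1/b(s)\right)\leq\kappa(s)\leq\max\left(\kappa(s_0),1\right).$$
Since $b(s)\leq R+s$, this gives both bounds on $\kappa$.

Finally, write $T=e^{i\psi}\gamma/|\gamma|$. Then $\kappa=|\gamma|\cos\psi$ and $b=|\gamma|\sin\psi$, so that $|\psi-\pi/2|\leq C/|\gamma|$ for $s\geq s_0$, after increasing $C$. By (2.3), $\Psi(\gamma)-\theta=\pi/2-\psi$. $\square$

### 2.2 - Arrangements.

**Lemma 2.2.1**

*Every rotating curve is properly embedded. Two rotating curves whose phases $\theta$ and $\theta'$ differ modulo $\pi$ meet exactly once, and they do so at the angle $\theta'-\theta$.*

**Proof:** By (2.3), a rotating curve is an integral curve of a nowhere vanishing vector field. By Lemma 2.1.1, both of its arms diverge. It is thus properly embedded and separates the plane.

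By (2.3) again, the second curve meets the first only at the angle $\theta'-\theta$. It always crosses in the same direction, and so it crosses at most once. By (2.4), a large circle about the origin meets each curve twice, at points where $\Psi$ is close to $\theta$, $\theta+\pi$ and to $\theta'$, $\theta'+\pi$ respectively. These two pairs interlace, and so the curves meet. $\square$

Now let $\Gamma_1,\dots,\Gamma_m$ be as in Theorem A, oriented so that their phases $\theta_i$ lie in $[0,\pi)$. Their union is a connected, oriented graph with $K:=m(m-1)/2$ vertices, $m(m-2)$ bounded edges and $2m$ unbounded edges. Each vertex has two incoming and two outgoing edges, and the outgoing ones are adjacent. We colour the complementary regions black and white so that every edge separates the two colours.

**Lemma 2.2.2**

*The vertices may be numbered $q_1,\dots,q_K$ so that the index increases along every $\Gamma_i$.*

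**Proof:** It suffices to show that there is no directed cycle. Choose $\theta_*$ such that $\theta_i-\theta_*\in(0,\pi)$ for all $i$. Given a directed cycle, consider the rotating curve of phase $\theta_*$ through one of its points. By (2.3), the cycle crosses this curve from right to left wherever they meet. This is impossible, since the curve separates the plane. $\square$

## 3 - Rotating Ends.

### 3.1 - The Rotator Operator.

From now on, $\omega=\epsilon^2$ and $\epsilon$ is small. Let $\gamma:[0,\infty)\to\mathbb C$ be half of a rotating curve of speed $\omega$, with $|\epsilon\gamma(0)|\lesssim1$. We rescale Lemma 2.1.1 and differentiate (2.2). This shows that $b$ increases to $+\infty$ and that, for each $l$,
$$|\kappa|+|b(0)|\lesssim\epsilon,\qquad|\kappa^{(l)}|+|b^{(l)}|\lesssim\epsilon P(\epsilon s).\tag{3.1}$$

Let $W:=[0,\infty)\times S^1$, with coordinates $(s,z)$ and with $\sigma:=s$. Given a function $w$ over $W$, let $\mathcal M_\gamma(w)$ denote the value of $H-\omega\langle ix,N\rangle$ for the normal graph $(\gamma+wn,z)$. For this graph,
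$$\omega\langle ix,N\rangle=\frac{(1-\kappa w)\kappa-(b-\omega w)w_s}{\sqrt{(1-\kappa w)^2(1+w_z^2)+w_s^2}}.$$
Its mean curvature is a smooth function of $\kappa$, $\kappa'$ and the $2$-jet of $w$, and is affine in $\kappa'$. It follows by (3.1) that
$$\mathcal M_\gamma(w)=\mathcal M_0(w)+\mathcal E_\gamma(s,w,Dw,D^2w),\tag{3.2}$$
where $\mathcal M_0$ is the mean curvature operator for graphs over a plane. The term $\mathcal E_\gamma$ vanishes at the zero jet. Over any fixed bounded set of jets, it and its derivatives are $\lesssim\epsilon P(\epsilon s)$.

To first order in $w$, we have $H=\kappa+w_{ss}+w_{zz}+\kappa^2w$ and $\omega\langle ix,N\rangle=\kappa-bw_s$. Since $b'=\kappa^2$, the linearisation of $\mathcal M_\gamma$ at zero is
$$L_\gamma u=u_{ss}+u_{zz}+(bu)_s.\tag{3.3}$$
Replacing $n$ by $-n$ only changes the signs of $w$ and $\mathcal M_\gamma$, so that (3.2) and (3.3) hold for either unit normal.

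### 3.2 - The Green's Operator.

**Theorem 3.2.1**

*For sufficiently small $\epsilon$, and for all $f\in C^{0,\alpha}_{5\delta}(W)$, there exists $u$ such that $L_\gamma u=f$ and, over $\{s\geq1\}$,*
$$\|u\|_{2,3\delta}\lesssim\|f\|_{0,5\delta}.$$

**Proof:** Suppose that $\|f\|_{0,5\delta}=1$, and denote $\mu:=4\delta=1/2$. Write $f=f_0+f_1$, where $f_0(s)$ is the mean of $f$ over $S^1$. Since $L_\gamma$ preserves this decomposition, we treat the two terms separately.

Let $B$ be a primitive of $b$. By (3.1), there exists $s_*>0$ such that $b(s_*)=\mu$. Define
$$g(s):=-\int_s^\infty f_0(t)\,dt,\qquad u_0(s):=\int_{s_*}^se^{B(t)-B(s)}g(t)\,dt.$$
Then $u_0'+bu_0=g$, so that $L_\gamma u_0=f_0$. Since $b$ is monotone, $B(t)-B(s)\leq\mu(t-s)$ for all $t$ between $s$ and $s_*$, on whichever side of $s_*$ the point $s$ lies. Consequently,
$$|u_0(s)|\leq e^{-\mu s}\int_0^\infty e^{\mu t}|g(t)|\,dt\lesssim e^{-\mu s}.\tag{3.4}$$

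We now solve $L_\gamma u_1=f_1$. In terms of $y:=e^{\mu s}u_1$, this reads
$$y_{ss}+y_{zz}+(b-2\mu)y_s+(\mu^2-\mu b+b')y=e^{\mu s}f_1.$$
Suppose that $y$ has mean zero over every circle and vanishes on the boundary of $[0,S]\times S^1$. Multiplying the left-hand side by $-y$ and integrating gives
$$\int y_s^2+y_z^2+\left(\mu b-\mu^2-\tfrac12\kappa^2\right)y^2.$$
Now $\int y_z^2\geq\int y^2$, $b\geq-C\epsilon$ and $|\kappa|\lesssim\epsilon$. This quadratic form is therefore coercive, and it is at least $\frac12\int y^2$. The Lax–Milgram theorem provides a solution with
$$\|y\|_{L^2}\leq2\|e^{\mu s}f_1\|_{L^2}\lesssim1.\tag{3.5}$$
Letting $S$ tend to infinity, we obtain a solution over $W$ with the same bound.

By (3.4) and (3.5), the $L^2$ norm of $u:=u_0+u_1$ over a unit disk at distance $s$ is $\lesssim e^{-4\delta s}$. By (3.1) and (A.1), its local $C^{2,\alpha}$ norm is at most $P(s)e^{-4\delta s}\lesssim e^{-3\delta s}$. $\square$

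## 4 - Scherk Towers.

### 4.1 - The Wings.

For $\beta\in(0,\pi/2)$, the **Scherk tower** $\mathcal S_\beta\subset\mathbb C\times S^1$ is the embedded minimal surface
$$\cos^2\beta\,\cosh\left(\frac{x_1}{\cos\beta}\right)-\sin^2\beta\,\cosh\left(\frac{x_2}{\sin\beta}\right)=\cos z,\tag{4.1}$$
where $x=x_1+ix_2$. Its Gauss map is a diffeomorphism onto the sphere with four points of the equator removed. Its four wings have directions
$$t_1=e^{i\beta},\qquad t_2=e^{-i\beta},\qquad t_3=-t_1,\qquad t_4=-t_2.$$
We call the first two **outgoing** and the last two **incoming**.

Let $M$ be a four-punctured sphere with ends $W_1,\dots,W_4$, each a copy of $W$. We set $\sigma:=s$ on the ends and $\sigma:=0$ elsewhere. Locally in $\beta$, we choose a smooth family of parametrisations $X^\beta:M\to\mathcal S_\beta$, equivariant under $z\mapsto-z$, such that, over $W_j$,
$$X^\beta=(p_j+st_j+h_jn_j,\,z).\tag{4.2}$$
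Here $p_j+\mathbb Rt_j$ is the **asymptotic line** of the wing, and $n_j$ is its unit normal on the side of $N$. Solving (4.1) shows that $h_j$ is a smooth function of $(e^{-s},z,\beta)$ which vanishes with $e^{-s}$. Thus $h_j=O(e^{-s})$, together with all of its derivatives.

We also choose a smooth, equivariant family of unit vector fields $\nu^\beta$ such that $\langle\nu^\beta,N\rangle>0$ everywhere and $\nu^\beta=n_j$ over $W_j$.

### 4.2 - The Jacobi Operator.

Let $J:=\Delta+|A|^2$ be the Jacobi operator of $\mathcal S_\beta$. The variation of mean curvature along $u\nu^\beta$ is
$$L_\beta u:=J\left(\langle\nu^\beta,N\rangle u\right).$$
Given $a=(a_1,a_1',a_2,a_2')\in\mathbb R^4$ and $j\in\{1,2\}$, let $Z_j$ be the horizontal Killing field which translates at velocity $a_jn_j$ and turns $t_j$ towards $n_j$ about $p_j$ at the rate $a_j'$. Define
$$D_\beta a:=\sum_{j=1}^2J\left(\chi\langle Z_j,N\rangle\right),\tag{4.3}$$
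where the $j$-th term is taken over $W_j$. This function is supported in $\{1\leq s\leq2\}$.

**Theorem 4.2.1**

*For all $\mu\in(0,1)$, the map $(a,u)\mapsto D_\beta a+L_\beta u$ from $\mathbb R^4\times C^{2,\alpha}_\mu(M)$ to $C^{0,\alpha}_\mu(M)$ is surjective.*

**Proof:** Let $\mathcal K$ be the space of even Jacobi fields of at most linear growth. By Appendix A, the image of $L_\beta$ is the annihilator of $\mathcal K$, and each $\phi\in\mathcal K$ is asymptotic over $W_j$ to an affine function $c_j+c_j's$.

We first show that $\phi$ is determined by its eight coefficients, using the Gauss map as in [13]. If they all vanish, then $\phi$ defines a bounded solution of $\Delta\phi+2\phi=0$ over the punctured sphere. It extends across the punctures, and so it is the restriction of a linear function. Since it vanishes at the four punctures, it is a multiple of $\langle N,\partial_z\rangle$. This function is odd, and so $\phi=0$.

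By Green's formula, the image of $\mathcal K$ in $\mathbb R^8$ is isotropic for the form $\sum_jdc_j\wedge dc_j'$. Hence $\dim\mathcal K\leq4$.

Two horizontal translations, rotation about the $z$-axis, and variation of $\beta$ give four elements of $\mathcal K$. The translations have $c_1'=c_2'=0$ and realise all values of $(c_1,c_2)$, since $t_1$ and $t_2$ are independent. The rotation turns $t_1$ and $t_2$ in the same sense, and the variation of $\beta$ turns them in opposite senses. It follows that $\phi\mapsto(c_1,c_1',c_2,c_2')$ is an isomorphism from $\mathcal K$ onto $\mathbb R^4$.

Finally, $\langle Z_j,N\rangle$ is asymptotic to $a_j+a_j's$, so that, by Green's formula again,
$$\int_M\phi\,D_\beta a=2\pi\sum_{j=1}^2\left(c_ja_j'-c_j'a_j\right).$$
This pairing between $\mathcal K$ and $\mathbb R^4$ is non-degenerate. The image of $D_\beta$ is therefore a complement to that of $L_\beta$. $\square$

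## 5 - Surgery and the Perturbation Family.

### 5.1 - Placing the Towers.

We work in $\mathbb C\times S^1$, with speed $\omega=\epsilon^2$. Let $2\beta_k\in(0,\pi)$ be the angle between the outgoing edges at $q_k$. Fix a parameter $a=(a^1,\dots,a^K)\in(\mathbb R^4)^K$ with $|a|\leq\epsilon^{2/3}$.

We visit the vertices in the order given by Lemma 2.2.2. For each $i$, we keep track of a **current curve**, which is an oriented rotating curve of speed $\omega$, initially equal to $\Gamma_i/\epsilon$. At the vertex $q_k$, we carry out the following steps.

(1) The two current curves associated to $q_k$ meet at a single point $P_k$. Denote their angle by $2\beta_k(a)$.

(2) Move $\mathcal S_{\beta_k(a)}$ by a horizontal rigid motion so that $t_1$ and $t_2$ become the oriented unit tangents of these curves at $P_k$, and so that both incoming asymptotic lines pass through $P_k$. Orient it so that $N$ points towards the black sectors. We keep the notation (4.2) for the moved surface.

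(3) For $j=3,4$, let $\gamma_{k,j}$ be the current curve tangent to the $j$-th asymptotic line, traversed backwards. Parametrise it so that it passes through $P_k$ at the same value of $s$ as $p_j+st_j$.

(4) For $j=1,2$, writing $a^k=(a_1,a_1',a_2,a_2')$, let $\gamma_{k,j}$ be the rotating curve with
$$\gamma_{k,j}(0)=p_j+a_jn_j,\qquad\gamma_{k,j}'(0)=\cos(a_j')\,t_j+\sin(a_j')\,n_j.$$
This replaces the current curve whose tangent at $P_k$ is $t_j$.

After dilation by $\epsilon$, step (4) changes the initial data of a current curve by $O(\epsilon+|a|)$. By induction, every dilated current curve is within $O(\epsilon+|a|)$ of the corresponding $\Gamma_i$, smoothly over compact sets, and so is its phase. In particular, step (1) is justified by Lemma 2.2.1, and
$$|\epsilon P_k-q_k|+|\beta_k(a)-\beta_k|\lesssim\epsilon+|a|.\tag{5.1}$$
All of these objects depend continuously on $a$, and Chapter 3 applies to every $\gamma_{k,j}$.

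A current curve does not change between consecutive vertices of $\Gamma_i$. Thus, if the wings $(k,j)$ and $(k',j')$ correspond to the two ends of a bounded edge, then
$$\gamma_{k',j'}(s)=\gamma_{k,j}(\ell-s),\qquad1/\epsilon\lesssim\ell\lesssim1/\epsilon,\tag{5.2}$$
where $\ell$ depends on the edge and on $a$.

### 5.2 - The Joined Surface.

Let $M_k$ be a copy of $M$. We define an immersion $X_k$ of $M_k$, together with a transverse field $\nu_k$. Outside the wings, they are the moved $X^{\beta_k(a)}$ and $\nu^{\beta_k(a)}$. Over $W_j$, they are
$$X_k:=(1-\chi)X^{\beta_k(a)}+\chi\,(\gamma_{k,j}+h_jn,\,z),\qquad\nu_k:=(1-\chi)n_j+\chi n,$$
where $n(s)$ is the unit normal of $\gamma_{k,j}$ on the side of $n_j$. By the choice of orientation in step (2), the two wings of a bounded edge have the same normal $n$.

Let $\hat\Sigma_a$ be the abstract surface obtained from $M_1,\dots,M_K$ as follows. For each bounded edge, truncate both of its wings at $s=\ell-2$, and identify their portions $\{2\leq s\leq\ell-2\}$ by $(s,z)\mapsto(\ell-s,z)$. Over such an edge, we set $\sigma:=\min(s,\ell-s)$. Elsewhere $\sigma$ is unchanged.

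Let $\eta$ be the function over $M_k$ which is equal to $1-\chi(s+1-3\ell/4)$ on the wings of bounded edges, and to $1$ elsewhere. It drops from $1$ to $0$ over $[3\ell/4,3\ell/4+1]$. Define
$$E:=\bigoplus_kC^{2,\alpha}_{3\delta}(M_k),\qquad F_a:=C^{0,\alpha}_{5\delta}(\hat\Sigma_a).$$
For $u=(u_k)\in E$, let $[u]:=\sum_k\eta u_k$ be the resulting function over $\hat\Sigma_a$. Since $\sigma\leq s$, we have $\|[u]\|_{2,3\delta}\lesssim\|u\|_E$.

For small $u$, we define an immersion $X_{a,u}$ of $\hat\Sigma_a$. Over $M_k\cap\{\sigma\leq2\}$, it is $X_k+u_k\nu_k$. Over the rest of each edge, it is the normal graph over $\gamma_{k,j}\times S^1$ of
$$w:=\hat h+[u],\tag{5.3}$$
where $\hat h$ is the sum of the functions $\eta h_j$ over the one or two wings of that edge.

### 5.3 - The Error.

Let $\mathcal M(a,u)$ be the value of $H-\omega\langle ix,N\rangle$ for $X_{a,u}$. It depends on $u$ only through $[u]$. Let $L_a$ be its linearisation in $[u]$ at zero, and denote $Da:=\sum_kD_{\beta_k}a^k$. We define $\mathcal R$ by
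$$\mathcal M(a,u)=Da+L_a[u]+\mathcal R(a,u).\tag{5.4}$$

**Lemma 5.3.1**

*For sufficiently small $\epsilon$, and for $|a|+\|u\|_E\leq\epsilon^{2/3}$,*
$$\|\mathcal R(a,u)\|_{F_a}\lesssim\epsilon+|a|^2+\|u\|_E^2.$$

**Proof:** Suppose first that $u=0$, and consider $M_k\cap\{\sigma\leq3\}$. Here $|x|\lesssim1/\epsilon$, so that $\omega\langle ix,N\rangle=O(\epsilon)$. By (3.1), the curves $\gamma_{k,j}$ differ by $O(\epsilon)$ from straight lines. These are the asymptotic lines for incoming wings, and the lines with the initial data of step (4) for outgoing wings.

With these lines in place of the curves, the mean curvature is a smooth function of $(\beta,a^k)$ which vanishes when $a^k=0$. By (4.3), its derivative in $a^k$ is $D_\beta$. By (5.1), it follows that $\mathcal M(a,0)=Da+O(\epsilon+|a|^2)$ over this region.

Over the rest of an edge, (3.2) gives
$$\mathcal M(a,0)=\mathcal M_0(\hat h)+O\left(\epsilon P(\sigma)e^{-\sigma}\right).$$
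Here we have used that $\epsilon s\lesssim1$ on bounded edges. Each $h_j$ solves $\mathcal M_0(h_j)=0$, so that $\mathcal M_0(\hat h)$ vanishes on unbounded edges. On a bounded edge, it consists of cross terms, which are $O(e^{-\ell})$, and of terms coming from $\eta$, which are $O(e^{-3\ell/4})$. The weight there is at most $e^{5\ell/16}$. By (5.2), $\|\mathcal R(a,0)\|_{F_a}\lesssim\epsilon+|a|^2$.

Finally, by (3.2) and Taylor's theorem,
$$|\mathcal R(a,u)-\mathcal R(a,0)|\leq P(\sigma)e^{-6\delta\sigma}\|u\|_E^2\lesssim e^{-5\delta\sigma}\|u\|_E^2.\qquad\square$$

## 6 - Constructing the Green's Operator.

### 6.1 - A Single Tower.

The goal of this chapter is the following result.

**Theorem 6.1.1**

*For sufficiently small $\epsilon$, for $|a|\leq\epsilon^{2/3}$, and for all $f\in F_a$, there exist $\tilde a\in(\mathbb R^4)^K$ and $u\in E$ such that*
$$D\tilde a+L_a[u]=f,\qquad|\tilde a|+\|u\|_E\lesssim\|f\|_{F_a}.$$

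We begin with one untruncated piece. Let $L_k$ be the linearisation of $H-\omega\langle ix,N\rangle$ about $X_k$ in the direction of $\nu_k$. Over $W_j\cap\{s\geq2\}$, it is the linearisation of $\mathcal M_{\gamma_{k,j}}$ at $h_j$. By (3.2) and (5.1),

(i) over $W_j\cap\{s\geq2\}$, the coefficients of $L_k-L_{\gamma_{k,j}}$ are at most $P(s)e^{-s}$; and

(ii) over $M_k$, the coefficients of $L_k-L_{\beta_k}$ are at most $(\epsilon+|a|)P(\sigma)$.

**Lemma 6.1.2**

*For all $f_k\in C^{0,\alpha}_{5\delta}(M_k)$, there exist $\tilde a^k$ and $u_k$ such that*
$$|\tilde a^k|+\|u_k\|_{2,3\delta}\lesssim\|f_k\|_{0,5\delta},$$
$$\|D_{\beta_k}\tilde a^k+L_ku_k-f_k\|_{0,5\delta}\lesssim(\epsilon+|a|)\|f_k\|_{0,5\delta}.$$

**Proof:** Suppose that $\|f_k\|_{0,5\delta}=1$. Over each wing, solve $L_{\gamma_{k,j}}v_j=f_k$ by Theorem 3.2.1, and set $u':=\sum_j\chi v_j$. Then $\|u'\|_{2,3\delta}\lesssim1$.

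By (i), the remainder $g:=f_k-L_ku'$ is at most $P(s)e^{-(1+3\delta)s}$ for $s\geq2$. It therefore decays faster than $f_k$, and $\|g\|_{0,6\delta}\lesssim1$.

By Theorem 4.2.1 with $\mu=6\delta$, and the open mapping theorem, there exist $\tilde a^k$ and $u''$ such that
$$D_{\beta_k}\tilde a^k+L_{\beta_k}u''=g,\qquad|\tilde a^k|+\|u''\|_{2,6\delta}\lesssim1.$$
With $u_k:=u'+u''$, the error is $(L_k-L_{\beta_k})u''$. By (ii), this is at most $(\epsilon+|a|)P(\sigma)e^{-6\delta\sigma}$, and the lemma follows. $\square$

### 6.2 - Iteration.

**Proof of Theorem 6.1.1:** Suppose that $\|f\|_{F_a}=1$. Using a partition of unity at the midpoints of the bounded edges, write $f=\sum_kf_k$. Here $f_k$ is a function over $M_k$ which vanishes for $s\geq\ell/2+1$ on the wings of bounded edges, and $\|f_k\|_{0,5\delta}\lesssim1$. Let $\tilde a^k$ and $u_k$ be given by Lemma 6.1.2. Then
$$D\tilde a+L_a[u]-f=\sum_k\eta\left(D_{\beta_k}\tilde a^k+L_ku_k-f_k\right)+\sum_k\left(L_a(\eta u_k)-\eta L_ku_k\right).$$
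Since $\sigma\leq s$, the first sum has norm $\lesssim\epsilon+|a|$ in $F_a$.

The second sum is supported in the bounded edges, where the coefficients of $L_a$ and $L_k$ are uniformly bounded. There are two contributions, which we estimate in the coordinate $s$ of $M_k$.

The first is supported in $\{3\ell/4\leq s\leq3\ell/4+1\}$, where $\eta$ varies. There $u_k=O(e^{-9\delta\ell/4})$ and the weight is $O(e^{5\delta\ell/4})$. This contribution thus has norm $O(e^{-\delta\ell})$.

The second is supported in $\{s\leq3\ell/4\}$, and arises because $\hat h$ contains a term of size $O(e^{-(\ell-s)})$ from the opposite wing. Since $1-5\delta=3\delta$, its norm is
$$\lesssim\sup_s\,e^{5\delta(\ell-s)}e^{-(\ell-s)}e^{-3\delta s}=e^{-3\delta\ell}.$$

By (5.2), the total error has norm at most $1/2$ for sufficiently small $\epsilon$. We apply the same construction to this error, repeat, and sum the resulting geometric series. $\square$

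## 7 - Existence and Embeddedness.

### 7.1 - The Fixed-Point Argument.

**Theorem 7.1.1**

*For sufficiently small $\epsilon$, there exist $a$ and $u$ with $|a|+\|u\|_E\leq\epsilon^{2/3}$ such that $X_{a,u}$ is a smooth rotator of speed $\epsilon^2$.*

**Proof:** Let $\Omega$ be the set of pairs $(a,u)$ with $|a|+\|u\|_E\leq\epsilon^{2/3}$. It is convex. By the Arzelà–Ascoli theorem, it is compact for the topology of $C^2_{\mathrm{loc}}$ convergence of the functions $u_k$. For $(a,u)\in\Omega$, define
$$\Phi(a,u):=\left\{(\tilde a,\tilde u)\in\Omega\ \middle|\ D\tilde a+L_a[\tilde u]=-\mathcal R(a,u)\right\}.$$
This set is convex. By Lemma 5.3.1 and Theorem 6.1.1, the equation has a solution of norm $\lesssim\epsilon$, so that $\Phi(a,u)$ is non-empty for small $\epsilon$.

At a given point of $M_k$, the equation involves only the $2$-jets of the components of $u$ and $\tilde u$ at that point and, on a bounded edge, at the point identified with it. This second point and the coefficients depend continuously on $a$. The graph of $\Phi$ is therefore closed.

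By the Fan–Glicksberg theorem, there exists $(a,u)\in\Phi(a,u)$. By (5.4), $\mathcal M(a,u)=0$. Smoothness follows by elliptic regularity. $\square$

### 7.2 - Embeddedness.

**Theorem 7.2.1**

*For sufficiently small $\epsilon$, the rotator $X_{a,u}$ of Theorem 7.1.1 is a proper embedding into $\mathbb C\times S^1$.*

**Proof:** Over each edge, the immersion has the form $(y,z)$, where $y=\gamma+wn$ and, by (5.3),
$$|w|+|Dw|+|D^2w|\lesssim e^{-3\delta\sigma}.\tag{7.1}$$
Fix a large constant $\rho$, and define the **far part** of an unbounded edge to be the set where $|\epsilon\gamma|\geq\rho$. For $\rho$ large, the dilated bounded edges lie well inside the disk of radius $\rho$. Over the far parts, $s\gtrsim1/\epsilon$, and (2.4) holds for the dilated curves.

We first consider the far parts. Since $|D\Psi(x)|\leq|x|+1/|x|$, it follows by (2.4) and (7.1) that $\Psi(\epsilon y)$ differs from the phase of $\gamma$ by at most
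$$C/\rho+P(s)e^{-3\delta s}.$$
As $\epsilon$ tends to zero, the phases of the unbounded edges converge to the $2m$ distinct values $\theta_i$ and $\theta_i+\pi$. For $\rho$ large and $\epsilon$ small, distinct far parts thus have disjoint images.

Over a single far part, with $\kappa$ measured with respect to $n$,
$$\tfrac12\partial_s|y|^2=(1-\kappa w)\langle\gamma,T\rangle+w_s\left(\langle\gamma,n\rangle+w\right).$$
By (2.1) and (2.4), the first term is $\gtrsim1/s$. By (7.1), the second is $O(se^{-3\delta s})$. Thus $|y|$ is strictly increasing in $s$ for each fixed $z$, and it tends to infinity. It follows that $X_{a,u}$ is proper, and that it is injective over the union of the far parts.

Suppose now that, along a sequence $\epsilon\to0$, two distinct points have the same image $(x_\epsilon,z_\epsilon)$. They cannot both lie in far parts, and so $\epsilon x_\epsilon$ is bounded. After extracting a subsequence, it converges to a point $q$ of $\bigcup_i\Gamma_i$.

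Over a bounded range of $\epsilon s$, each dilated curve $\epsilon\gamma_{k,j}$ converges smoothly to an embedded arc. Its normal coordinates are therefore injective for $|w|\leq c/\epsilon$, for some $c>0$. Hence the two points cannot both lie in the portion $\{\sigma\geq2\}$ of the same edge. This excludes the case where $q$ is not a vertex.

Suppose then that $q=q_k$. Both points lie in $M_k$, with $\sigma=o(1/\epsilon)$. In this range, by (3.1),
$$\gamma_{k,j}(s)=p_j+st_j+o(1+s).$$
Since the two points are at the same distance from $P_k$, we may suppose that $\sigma$ is bounded at both or tends to infinity at both. The first case is impossible because, after translation, $X_{a,u}$ converges to an embedded Scherk tower in the $C^2$ sense over compact subsets of $M_k$. In the second case, the four directions $t_j$ are distinct, so that the points lie on the same wing, and this has already been excluded. $\square$

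**Proof of Theorem A:** Let $\Sigma_\epsilon$ be the lift to $\mathbb R^3$ of the image of $X_{a,u}$, dilated by $\epsilon$. It is a properly embedded, and therefore complete, rotator of speed $1$. By (3.1) and (7.1), its second fundamental form is bounded. Its symmetries follow from the evenness of all functions involved.

The surface $\hat\Sigma_a$ consists of $K$ four-punctured spheres joined along the $m(m-2)$ bounded edges of a connected graph. It thus has $2m$ ends and genus
$$m(m-2)-\frac{m(m-1)}2+1=\frac{(m-1)(m-2)}2.$$
With (7.1), this proves (1). Assertions (2) and (3) follow from (5.1), (7.1), the bound on $(a,u)$, and elliptic regularity.

Finally, $\Sigma_\epsilon$ contains a homeomorphic copy of a Scherk tower in $\mathbb R^3$ over each vertex. It is therefore connected and of infinite genus. The parts of $\Sigma_\epsilon$ lying above and below any horizontal slab are each connected, and the lifts of the unbounded edges join them outside any compact set. It therefore has one end. $\square$

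## A - Standard Results.

### A.1 - Interior Estimates.

Suppose that $\Delta u+bu_s+cu=f$ over a flat unit disk, where $\|b\|_{C^1}+\|c\|_{C^1}\leq\Lambda$ and $\Lambda\geq1$. The usual interior estimates [4], applied over disks of radius comparable to $1/\Lambda$, give
$$\|u\|_{C^{2,\alpha}(B_{1/2})}\leq P(\Lambda)\left(\|u\|_{L^2(B_1)}+\|f\|_{C^{0,\alpha}(B_1)}\right).\tag{A.1}$$

### A.2 - Cylindrical Ends.

Let $M$ be a surface with finitely many ends $[0,\infty)\times S^1$. Let $J=\Delta+V$ be a Schrödinger operator whose coefficients converge on each end to those of $\partial_s^2+\partial_z^2$, at the rate $e^{-s}$ and with all derivatives. For $\mu\in(0,1)$, the following hold (see [12], and [18] for Hölder spaces).

(1) The map $J:C^{2,\alpha}_\mu\to C^{0,\alpha}_\mu$ is Fredholm.

(2) Its image is the $L^2$ annihilator of the space of solutions of $J\phi=0$ with at most linear growth.

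(3) On each end, every such solution is an affine function of $s$ plus a term which is $O(e^{-\mu s})$ together with its derivatives.

By averaging, the same statements hold for functions invariant under an isometric involution which preserves $V$.

### A.3 - The Fan–Glicksberg Theorem.

Let $\Omega$ be a non-empty, compact, convex subset of a Hausdorff locally convex space. Let $\Phi$ assign to each point of $\Omega$ a non-empty convex subset of $\Omega$, and suppose that its graph is closed. Then $p\in\Phi(p)$ for some $p\in\Omega$ (see [3]).

## B - Bibliography.

[1] Altschuler S. J., Singularities of the curve shrinking flow for space curves, *J. Differential Geom.*, **34**, (1991), 491–514

[2] Dávila J., del Pino M., Nguyen X. H., Finite topology self-translating surfaces for the mean curvature flow in $\mathbb R^3$, *Adv. Math.*, **320**, (2017), 674–729

[3] Fan K., Fixed-point and minimax theorems in locally convex topological linear spaces, *Proc. Nat. Acad. Sci. U.S.A.*, **38**, (1952), 121–126

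[4] Gilbarg D., Trudinger N. S., *Elliptic partial differential equations of second order*, Springer-Verlag, Berlin, (2001)

[5] Halldorsson H. P., Self-similar solutions to the curve shortening flow, *Trans. Amer. Math. Soc.*, **364**, (2012), 5285–5309

[6] Halldorsson H. P., Helicoidal surfaces rotating/translating under the mean curvature flow, *Geom. Dedicata*, **162**, (2013), 45–65

[7] Hoffman D., Martín F., White B., Expanders for mean curvature flow and counterexamples to Ilmanen's genus-reduction conjecture, arXiv:2605.09657

[8] Hungerbühler N., Smoczyk K., Soliton solutions for the mean curvature flow, *Differential Integral Equations*, **13**, (2000), 1321–1345

[9] Kapouleas N., Complete embedded minimal surfaces of finite total curvature, *J. Differential Geom.*, **47**, (1997), 95–169

[10] Kapouleas N., Kleene S. J., Møller N. M., Mean curvature self-shrinkers of high genus: non-compact examples, *J. Reine Angew. Math.*, **739**, (2018), 1–39

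[11] Kusner R., Mazzeo R., Pollack D., The moduli space of complete embedded constant mean curvature surfaces, *Geom. Funct. Anal.*, **6**, (1996), 120–137

[12] Lockhart R. B., McOwen R. C., Elliptic differential operators on noncompact manifolds, *Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)*, **12**, (1985), 409–447

[13] Montiel S., Ros A., Schrödinger operators associated to a holomorphic map, in *Global differential geometry and global analysis*, Lecture Notes in Math., **1481**, Springer-Verlag, (1991), 147–174

[14] Nguyen X. H., Complete embedded self-translating surfaces under mean curvature flow, *J. Geom. Anal.*, **23**, (2013), 1379–1426

[15] Nguyen X. H., Construction of complete embedded self-similar surfaces under mean curvature flow, Part III, *Duke Math. J.*, **163**, (2014), 2023–2056

[16] Smith G., On complete embedded translating solitons of the mean curvature flow that are of finite genus, arXiv preprint, (2015)

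[17] Traizet M., Construction de surfaces minimales en recollant des surfaces de Scherk, *Ann. Inst. Fourier*, **46**, (1996), 1385–1442

[18] Pacard F., *Connected sum constructions in geometry and nonlinear analysis*, lecture notes
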